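# State-dependent friction operators for quantum stochastic thermodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum version of the Klein–Kramers equation should keep the density matrix positive, conserve probability locally, obey the laws of thermodynamics and lead to the Gibbs state. Giordano, Cleri and Blossey recently proposed such an equation, based on a Hermitian friction operator computed from the Gibbs state. We show that its entropy production becomes negative arbitrarily close to equilibrium. Computing the same operator from the current state gives instead the nonlinear equation of Grabert and Öttinger, for which existence and convergence theorems were available only in finite dimension. We establish them for any number of particles in a general confining potential, including hard walls and Coulomb forces, at every positive temperature and friction. Each initial state of finite energy has a global positive solution. Every solution satisfies the continuity equation and exact energy and entropy balances. Without external forces, every solution converges in trace norm to the Gibbs state. For bounded smooth perturbations of a harmonic trap, we also recover the Klein–Kramers equation with an error $O(\hbar^{1/6})$, for arbitrary initial states of bounded energy.

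## 1. Introduction

The classical theory of Brownian motion rests on the Klein–Kramers equation [1]. Its bath acts only on the momenta, does not depend on the potential, and brings a confined system to canonical equilibrium. The same equation underlies the definitions of heat and entropy production in stochastic thermodynamics [2].

Quantizing this picture has proved difficult. The Caldeira–Leggett equation [3] preserves neither positivity nor the quantum Gibbs state. Lindblad found that, for an oscillator with Gaussian damping, complete positivity, translation invariance and thermalization are incompatible [4], and this obstruction was later extended and refined [5,6]. For oscillators, complete positivity can be restored by adding friction and noise to the equation for the position, which alters the relation between velocity and momentum [7,8]. Another approach constructs Lindblad generators with exact detailed balance from the spectral decomposition of the Hamiltonian [9,10], including in infinite dimension [11]. The dissipator then depends on the potential.

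Following de Oliveira [12], Giordano, Cleri and Blossey [13] retained the Klein–Kramers structure and introduced a Hermitian friction operator that makes the Gibbs state stationary. They obtained a first law and a modified equipartition theorem. The sign of the entropy production was proved in the secular approximation, and convergence to equilibrium was observed numerically in two examples.

A different line of research gives up linearity. Grabert [14] and Öttinger [15] derived a master equation whose friction term contains the Kubo–Mori product with the current state. Its thermodynamic structure, and its formal application to a Brownian particle, are due to them. Mielke proved existence and gave conditions for convergence in finite dimension [16], and linear stability was studied in [17]. Méhats and Pinaud analysed a different nonlinear equation, of relaxation type, in one space dimension [18]. We know of no existence or convergence theorem for the Grabert–Öttinger equation with position and momentum operators. These operators are unbounded, the eigenvalues of the state accumulate at zero, and the nonlinearity is not Lipschitz there.

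In this work we identify the equation of [13] as the Grabert–Öttinger equation with its friction operator frozen at equilibrium, and we show that freezing destroys the second law. We then prove four theorems for the unfrozen equation: global existence, the two laws, thermalization, and the classical limit. No weak-coupling, high-temperature or secular approximation is made in solving it. We do not prove uniqueness, so the last three theorems are established for *every* solution.

## 2. Classical approach to stochastic thermodynamics

We consider $n$ degrees of freedom and absorb the masses into the coordinates, so that $H=|p|^2/2+V(x)$. We write $\theta=k_BT>0$ and denote the friction coefficient by $\gamma>0$. In the presence of an external force $f(t)$, the phase-space density obeys

$$\partial_tw=\{H,w\}+\nabla_p\cdot(\gamma J-fw),\qquad J=\theta\nabla_pw+pw. \tag{1}$$

The energy $\mathcal E$ and the entropy $\mathcal S$ satisfy

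$$\dot{\mathcal E}=f\cdot\langle p\rangle+\dot Q,\qquad \dot Q=\gamma\big(n\theta-\langle|p|^2\rangle\big),\qquad \dot{\mathcal S}=\frac{\dot Q}{T}+\frac\gamma T\int\frac{|J|^2}{w}\,dx\,dp. \tag{2}$$

These are the relations that we want to hold at the quantum level.

## 3. Dissipation in quantum mechanics

### 3.1. The quantum system

The Hilbert space is $L^2(\Omega)$, with $\Omega\subseteq\mathbb R^n$ open and connected. We assume $V=V_1+V_2$, where $V_1$ is locally integrable, $V_1\ge c|x|^2$ for some $c>0$, and $V_2$ is form bounded by the kinetic energy with relative bound less than one. The Hamiltonian is defined by closing its quadratic form $\mathfrak h$ on $C_c^\infty(\Omega)$. We add a constant so that $H\ge1$. On the form domain $\mathcal Q$, with norm $\|\psi\|_{\mathcal Q}=\|H^{1/2}\psi\|$, we have

$$\|x_j\psi\|+\|p_j\psi\|\le C\|\psi\|_{\mathcal Q}. \tag{3}$$

By comparison with an oscillator, $H$ has an eigenbasis $\varphi_k$ with energies $E_k$, and $\operatorname{Tr}e^{-bH}<\infty$ for all $b>0$. We denote by $\Pi_M$ the projector on the first $M$ eigenvectors and by $\sigma=e^{-H/\theta}/Z$ the Gibbs state.

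For $\varphi,\psi\in\mathcal Q$ and a real smooth $\chi$, bounded together with its gradient, integration by parts and the product rule give

$$\langle x_j\psi,p_j\psi\rangle-\langle p_j\psi,x_j\psi\rangle=i\hbar\|\psi\|^2, \tag{4}$$

$$\mathfrak h(\chi\varphi,\psi)-\mathfrak h(\varphi,\chi\psi)=\frac{i\hbar}2\big(\langle\varphi,\nabla\chi\cdot p\psi\rangle+\langle\nabla\chi\cdot p\varphi,\psi\rangle\big). \tag{5}$$

Taking $\chi=R\tanh(x_j/R)$ and letting $R\to\infty$, we find

$$(E_l-E_k)\langle\varphi_k,x_j\varphi_l\rangle=i\hbar\langle\varphi_k,p_j\varphi_l\rangle. \tag{6}$$

For a density matrix $\rho$ we set $\mathcal E=\operatorname{Tr}H\rho$, $\mathcal S=-k_B\operatorname{Tr}\rho\ln\rho$ and $\mathcal F=\mathcal E-T\mathcal S$. The states with $\mathcal E\le C$ form a compact set in the trace norm $\|\cdot\|_1$, and $\mathcal S$ is finite and continuous on this set [19]. The Gibbs variational principle at temperature $2T$ gives

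$$\mathcal E\le2\mathcal F+2\theta\ln\operatorname{Tr}e^{-H/2\theta}. \tag{7}$$

Greek indices refer to a complete eigenbasis $\psi_\mu$ of a finite-energy state $\rho$, with eigenvalues $\lambda_\mu$. Eigenvectors with $\lambda_\mu>0$ belong to $\mathcal Q$. Hence, for a bounded symmetric map $X:\mathcal Q\to L^2$, the matrix elements $X_{\mu\nu}$ are defined whenever $\lambda_\mu+\lambda_\nu>0$. All double sums run over such pairs. With $\|\cdot\|_2$ the Hilbert–Schmidt norm,

$$\|X\|_\rho^2:=\|X\rho^{1/2}\|_2^2=\sum_{\mu\nu}\frac{\lambda_\mu+\lambda_\nu}2|X_{\mu\nu}|^2\le\|X\|^2_{\mathcal Q\to L^2}\,\mathcal E(\rho). \tag{8}$$

### 3.2. The equilibrium friction operator

We write $X\circ Y=(XY+YX)/2$ and $D_jX=[x_j,X]/i\hbar$, the quantum counterpart of $\partial X/\partial p_j$. The master equation of [13] is

$$\dot\rho=\frac1{i\hbar}[H,\rho]+\sum_jD_j(\gamma J_j-f_j\rho),\qquad J_j=\theta D_j\rho+\Theta_j\circ\rho, \tag{9}$$

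where, in the energy basis,

$$(\Theta_j)_{kl}=(p_j)_{kl}\,\kappa\!\left(\frac{E_k-E_l}\theta\right),\qquad\kappa(d)=\frac{\tanh(d/2)}{d/2}. \tag{10}$$

This equation is not completely positive [8]. The following calculation shows that it also violates the second law.

Take $H=(p^2+\omega^2x^2)/2$ up to a constant, so that $\Theta=\kappa_\omega p$ with $\kappa_\omega=\kappa(\hbar\omega/\theta)$. The bath term $\mathcal R\rho=\gamma DJ$ satisfies $\operatorname{Tr}x^2\mathcal R\rho=0$ and $\operatorname{Tr}p^2\mathcal R\rho=2\gamma(\theta-\kappa_\omega\langle p^2\rangle)$. In the state $\rho\propto\exp[-(ap^2+\omega'^2x^2)/2\theta]$, the entropy production is therefore

$$-k_B\operatorname{Tr}\big[\mathcal R\rho\,(\ln\rho+H/\theta)\big]=\frac\gamma T(1-a)\big(\kappa_\omega\langle p^2\rangle-\theta\big). \tag{11}$$

At $a=1$ we have $\langle p^2\rangle=\theta/\kappa_{\omega'}$, so the last factor is positive whenever $\omega'>\omega$. It remains positive for $a$ slightly larger than one, and (11) is then negative. Such states exist arbitrarily close to $\sigma$, at every temperature and friction.

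### 3.3. The state-dependent friction operator

The argument of $\kappa$ in (10) is, up to sign, the logarithm of a ratio of eigenvalues of $\sigma$. We replace $\sigma$ by the current state and define

$$\Theta_j(\rho)_{\mu\nu}=(p_j)_{\mu\nu}\,\kappa\big(\ln\lambda_\mu-\ln\lambda_\nu\big),\qquad\kappa(\pm\infty)=0. \tag{12}$$

This matrix is Hermitian and reduces to (10) at equilibrium. Let

$$\Lambda_{\mu\nu}=\frac{\lambda_\mu-\lambda_\nu}{\ln\lambda_\mu-\ln\lambda_\nu}$$

be the logarithmic mean, extended by continuity. It vanishes if either eigenvalue does, and lies between $\sqrt{\lambda_\mu\lambda_\nu}$ and $(\lambda_\mu+\lambda_\nu)/2$. The product $\Theta_j(\rho)\circ\rho$ has elements $\Lambda_{\mu\nu}(p_j)_{\mu\nu}$, so the flux becomes

$$J_j(\rho)=\theta D_j\rho+K_\rho p_j,\qquad K_\rho X=\int_0^1\rho^sX\rho^{1-s}\,ds. \tag{13}$$

Equation (9) with this flux is the Grabert–Öttinger equation [14,15], and it is the equation studied from now on. The flux does not involve $V$ and, for $\Omega=\mathbb R^n$, is covariant under spatial translations. Equation (6) gives $J_j(\sigma)=0$.

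Let $f$ be continuous. A *solution* is a trace-norm continuous curve of density matrices, with energy bounded on bounded time intervals, such that

$$\frac d{dt}\operatorname{Tr}B\rho=\frac i\hbar\operatorname{Tr}[H,B]\rho-\sum_j\operatorname{Tr}\big[(D_jB)(\gamma J_j-f_j\rho)\big] \tag{14}$$

for every $M$ and every $B=\Pi_MB\Pi_M$. In Appendix A we show that the right-hand side is well defined and continuous in time, and we prove the following.

**Theorem 1.** *Every density matrix of finite energy, including pure states, is the initial value of a solution defined for all $t\ge0$.*

## 4. Quantum stochastic thermodynamics

With the conventions $0/0=0$ and $c/0=\infty$ for $c>0$, we introduce

$$\mathcal K_j=\sum_{\mu\nu}\Lambda_{\mu\nu}|(p_j)_{\mu\nu}|^2,\qquad\mathcal I_j=\sum_{\mu\nu}\frac{|(D_j\rho)_{\mu\nu}|^2}{\Lambda_{\mu\nu}},\qquad\mathcal P_j=\sum_{\mu\nu}\frac{|(J_j)_{\mu\nu}|^2}{\Lambda_{\mu\nu}}. \tag{15}$$

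Here $\mathcal K_j=\langle p_j\circ\Theta_j(\rho)\rangle$ is twice the modified kinetic energy of [13], now evaluated with (12), and $\mathcal I_j$ is a Fisher information. We also write $(X,Y)=\sum X_{\nu\mu}Y_{\mu\nu}$, which equals $\operatorname{Tr}XY$ for bounded $X$ and $Y=J_j$.

Since $(D_j\rho)_{\mu\nu}=(x_j)_{\mu\nu}(\lambda_\nu-\lambda_\mu)/i\hbar$, equation (4) gives the sum rule

$$(p_j,D_j\rho)=-1. \tag{16}$$

The sum converges absolutely by (8). It follows that

$$(p_j,J_j)=\mathcal K_j-\theta,\qquad\mathcal P_j=\theta^2\mathcal I_j-2\theta+\mathcal K_j. \tag{17}$$

The Cauchy–Schwarz inequality and (8) also give

$$|(X,J_j)|\le\mathcal P_j^{1/2}\|X\|_\rho. \tag{18}$$

**Theorem 2.** *Along every solution, $\mathcal P_j$ is locally integrable in time, $\mathcal E$ and $\mathcal S$ are locally absolutely continuous, and almost everywhere*

$$\dot{\mathcal E}=f\cdot\langle p\rangle+\dot Q,\qquad\dot Q=\gamma\sum_j(\theta-\mathcal K_j), \tag{19}$$

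$$\dot{\mathcal S}=\frac{\dot Q}T+\frac\gamma T\sum_j\mathcal P_j\ \ge\ \frac{\dot Q}T. \tag{20}$$

*Moreover, the continuity equation holds without any contribution from the bath: for real $\chi\in C_c^\infty(\mathbb R^n)$,*

$$\frac d{dt}\langle\chi(x)\rangle=\sum_j\Big\langle p_j\circ\frac{\partial\chi}{\partial x_j}\Big\rangle. \tag{21}$$

The proof starts from an identity established in Appendix B: $\mathcal I_j$ is locally integrable and

$$\mathcal S(t)-\mathcal S(0)=k_B\gamma\int_0^t\sum_j(\theta\mathcal I_j-1)\,ds. \tag{22}$$

By (17), $\mathcal P_j$ is then locally integrable as well.

### 4.1. First law of thermodynamics

We first enlarge the class of observables in (14). Let $B$ be Hermitian and bounded on both $L^2$ and $\mathcal Q$. The operators $B_M=\Pi_MB\Pi_M$ are uniformly bounded and converge strongly to $B$ on both spaces. By (3), the same is true of $D_jB_M\to D_jB$ as maps $\mathcal Q\to L^2$. Thus $\|D_jB_M-D_jB\|_\rho\to0$ at each time, with a bound proportional to $\mathcal E^{1/2}$.

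By (18) and dominated convergence, the time-integrated form of (14) holds for $B$. Its terms are now understood through the pairing $(\cdot,\cdot)$ and through

$$\operatorname{Tr}[H,B]\rho=\sum_\mu\lambda_\mu\big[\mathfrak h(\psi_\mu,B\psi_\mu)-\mathfrak h(B\psi_\mu,\psi_\mu)\big].$$

For $B=\chi(x)$ we have $D_jB=0$, and (5) gives (21).

Next we take $B=HR_\varepsilon$ with $R_\varepsilon=(1+\varepsilon H)^{-1}$. The Hamiltonian term vanishes, and (6) gives $D_jB=R_\varepsilon p_jR_\varepsilon$. As $\varepsilon\to0$, these maps are uniformly bounded and converge strongly to $p_j$, while $\operatorname{Tr}B\rho$ increases to $\mathcal E$. The same dominated convergence argument yields

$$\mathcal E(t)-\mathcal E(0)=\int_0^t\Big[f\cdot\langle p\rangle-\gamma\sum_j(p_j,J_j)\Big]ds.$$

By (17), this is (19).

### 4.2. Second law of thermodynamics

Subtracting the entropy flow from (22), we obtain

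$$\dot{\mathcal S}-\frac{\dot Q}T=\frac\gamma T\sum_j\big(\theta^2\mathcal I_j-2\theta+\mathcal K_j\big)=\frac\gamma T\sum_j\mathcal P_j.$$

This completes the proof of Theorem 2. The entropy production is the exact analogue of the integral in (2), with the logarithmic mean in place of $w$.

For $f=0$, the two laws combine into

$$\mathcal F(t)+\gamma\int_0^t\sum_j\mathcal P_j\,ds=\mathcal F(0). \tag{23}$$

### 4.3. Relaxation and equipartition

**Theorem 3.** *Let $f=0$. Every solution satisfies*

$$\lim_{t\to\infty}\|\rho(t)-\sigma\|_1=0,\qquad\lim_{t\to\infty}\mathcal S(t)=\mathcal S(\sigma),\qquad\int_0^\infty(\mathcal K_j-k_BT)^2\,dt<\infty\quad\text{for each }j. \tag{24}$$

By (7) and (23), the energy is bounded for all time and $\int_0^\infty\mathcal P_j\,dt<\infty$. The last assertion follows at once from (17) and (18), since $(\mathcal K_j-\theta)^2\le C\mathcal E\mathcal P_j$. The equipartition theorem of [13] is thus reached dynamically, in each degree of freedom.

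The orbit lies in a compact set. Let $\rho(t_m)\to\bar\rho$ with $t_m\to\infty$, and put $U_s=e^{-iHs/\hbar}$. Since $\Lambda_{\mu\nu}\le1$, we have $\|J_j\|_2^2\le\mathcal P_j$. Therefore, for each $\tau>0$,

$$\int_{t_m}^{t_m+\tau}\|J_j\|_2\,dt\to0. \tag{25}$$

Equation (14) with $B=|\varphi_l\rangle\langle\varphi_k|$ now shows that the matrix elements of $\rho(t_m+s)$ converge to those of $U_s\bar\rho U_s^\dagger$. By compactness, the convergence holds in trace norm. The continuity of the flux proved in Appendix A, together with (25), gives

$$J_j(U_s\bar\rho U_s^\dagger)=0\qquad\text{for all }j\text{ and all }s\ge0. \tag{26}$$

We show in Appendix C that (26) forces $\bar\rho=\sigma$. Every limit point is therefore $\sigma$, which proves the first assertion. The second follows from the continuity of the entropy at bounded energy.

## 5. The classical limit

We now take $\Omega=\mathbb R^n$, $f=0$ and a real potential

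$$V(x)=\tfrac12x\cdot\mathsf Ax+\int e^{iq\cdot x}\,\mathfrak m(dq)\ge1,\qquad\int(1+|q|^2)\,|\mathfrak m|(dq)<\infty, \tag{27}$$

with $\mathsf A$ a positive definite matrix. The anharmonic part need not be small, so multiple wells are allowed.

For $\xi=(k,y)\in\mathbb R^{2n}$, let $W(\xi)=e^{i(k\cdot x+y\cdot p)}$. The function $\Phi(t,\xi)=\operatorname{Tr}W(\xi)\rho(t)$ is the Fourier transform of the Wigner function. Let $\Phi_{\rm cl}$ be the characteristic function of the Langevin process associated with (1), started from the Husimi distribution of $\rho(0)$. In fixed units, this means $\Phi_{\rm cl}(0,\xi)=e^{-\hbar|\xi|^2/4}\Phi(0,\xi)$.

**Theorem 4.** *For all $\tau,\mathcal E_0>0$ there is a constant $C$, independent of $\hbar\in(0,1]$, such that every solution with $\mathcal E(0)\le\mathcal E_0$ satisfies*

$$\sup_\xi|\Phi(t,\xi)-\Phi_{\rm cl}(t,\xi)|\le C\,\hbar^{1/6}\,t^{-1/2},\qquad0<t\le\tau. \tag{28}$$

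The difficulty is that $K_\rho p$ need not be close to $p\circ\rho$ for small $\hbar$. In a pure state, for example, $K_\rho p=\langle p\rangle\rho$. We show in Appendix D that noise and free transport make the state Hölder continuous under phase-space translations, uniformly in $\hbar$, and that this controls the difference. Related estimates for linear Lindblad equations can be found in [20].

## 6. Applications

### 6.1. The harmonic oscillator

All four theorems apply to $V=\omega^2x^2/2$. Expanding equation (D.4) below to first order in $\xi$ gives, for every solution with $f=0$,

$$\frac{d\langle x\rangle}{dt}=\langle p\rangle,\qquad\frac{d\langle p\rangle}{dt}=-\omega^2\langle x\rangle-\gamma\langle p\rangle,$$

in agreement with the formal calculation in [15]. The mean motion is that of the classical damped oscillator at every temperature. With the frozen operator (10), the coefficient $\gamma$ is replaced by $\gamma\kappa_\omega$, which vanishes as $T\to0$. In the states of Section 3.2, the negative rate (11) is replaced by $\gamma\mathcal P/T\ge0$.

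### 6.2. The infinite potential well and interacting particles

For $\Omega=(0,L)$ and constant $V$, the form domain is $H_0^1(0,L)$. The momentum is not self-adjoint there, but we have used it only as a symmetric map from $\mathcal Q$ to $L^2$. Theorems 1–3 therefore apply without truncating the spectrum, and (21) includes the absence of flux through the walls.

The same theorems apply to any number of distinguishable charged particles in a three-dimensional harmonic trap, because Coulomb potentials of either sign have relative form bound zero. Neither convexity of the potential nor non-degeneracy of the spectrum is required.

## 7. Conclusions

The friction operator of [13], when evaluated on the current state, gives a quantum Klein–Kramers equation with global positive solutions, local conservation of probability, exact thermodynamic balances and relaxation to the Gibbs state. Its correspondence with the classical equation holds with an explicit error. The price is nonlinearity: the equation is a closed description of the ensemble and does not define a quantum channel.

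Three questions remain open. We have not proved uniqueness for general initial data, although (23) implies it for $\rho(0)=\sigma$. Theorem 3 gives no rate. Finally, (23) and (24) show that the mean energy has a limit, but they leave open whether a vanishing fraction of the probability can keep this limit above $\mathcal E(\sigma)$.

## Appendix A. Continuity of the flux and existence of solutions

**Continuity.** For $X=x_j$ or $p_j$ and $0\le s\le1/2$, define

$$Z_s=\rho^s(X\rho^{1/2})\rho^{1/2-s},$$

with $\rho^0=1$. Hölder's inequality for Schatten norms gives $\|Z_s\|_1\le\|X\|_\rho$. Since $X\rho=Z_0$ and $K_\rho X=\int_0^{1/2}(Z_s+Z_s^\dagger)\,ds$, we obtain

$$\|X\rho\|_1\le\|X\|_\rho,\qquad\|K_\rho X\|_1\le\|X\|_\rho. \tag{A.1}$$

In particular, $J_j$ is trace class.

Suppose that $\rho_m\to\rho$ in trace norm with bounded energies, and that bounded operators $B_m$ converge strongly to $B$ together with their adjoints. We write

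$$\operatorname{Tr}B_mZ_s(\rho_m)=\operatorname{Tr}\big[(\rho_m^{1/2-s}B_m\rho_m^s)(X\rho_m^{1/2})\big].$$

We use the Birman–Koplienko–Solomyak inequality [21]:

$$\|\rho^s-\rho'^s\|_{1/s}\le\|\rho-\rho'\|_1^s,\qquad0<s\le1. \tag{A.2}$$

It shows that the first factor converges in Hilbert–Schmidt norm. The second factor is bounded in that norm, and its matrix elements $\langle X\varphi,\rho_m^{1/2}\psi\rangle$ converge for $\varphi\in\mathcal Q$. It therefore converges weakly. Integrating over $s$ by dominated convergence, we conclude that

$$\operatorname{Tr}B_mJ_j(\rho_m)\to\operatorname{Tr}BJ_j(\rho). \tag{A.3}$$

The same holds separately for $X\rho$ and $K_\rho X$.

**Approximation.** On the range of $\Pi=\Pi_M$, put $\hat x_j=\Pi x_j\Pi$ and $\hat p_j=\Pi p_j\Pi$, and let $\hat D_j=[\hat x_j,\cdot]/i\hbar$. With $\sigma_M=\Pi\sigma/\operatorname{Tr}\Pi\sigma$, consider

$$\dot\rho=\frac1{i\hbar}[H,\rho]+\sum_j\hat D_j(\gamma\hat J_j-f_j\rho)+\frac{\sigma_M-\rho}M,\qquad\hat J_j=\theta\hat D_j\rho+K_\rho\hat p_j. \tag{A.4}$$

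Note that $\hat J_j=\Pi J_j(\rho)\Pi$. The initial value is $(1-1/M)\Pi\rho(0)\Pi+c_M\sigma_M$, with $c_M>0$ fixed by normalization. These states are positive definite, have bounded energy and converge to $\rho(0)$.

The vector field in (A.4) preserves the trace. It is continuous on all density matrices and smooth on the positive definite ones. If $\rho\psi=0$ with $\psi\neq0$, then $(K_\rho\hat p_j)\psi=0$, and

$$\langle\psi,\dot\rho\psi\rangle=\frac{2\gamma\theta}{\hbar^2}\sum_j\langle\hat x_j\psi,\rho\hat x_j\psi\rangle+\frac1M\langle\psi,\sigma_M\psi\rangle>0.$$

At a first time when an eigenvalue reached zero, this derivative would have to be non-positive. The solution $\rho_M$ therefore remains positive definite and exists for all time.

Let $A=H+\theta\ln\rho$. By (6), $\hat D_jH=\hat p_j$, and the definition of $\Lambda$ gives $K_\rho\hat D_j\ln\rho=\hat D_j\rho$. Hence $\hat J_j=K_\rho\hat D_jA$, and

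$$\dot{\mathcal F}=-\gamma\sum_j\operatorname{Tr}\big[(\hat D_jA)K_\rho(\hat D_jA)\big]+f\cdot\langle p\rangle+\frac1M\operatorname{Tr}A(\sigma_M-\rho)\le f\cdot\langle p\rangle.$$

The last term is non-positive because $\mathcal F$ is convex and is minimized by $\sigma_M$. Since $|\langle p\rangle|\le C\mathcal E$, inequality (7) and Grönwall's lemma bound the energy on bounded intervals, uniformly in $M$.

**Passage to the limit.** For a fixed test operator $B$ and large $M$, we have $\hat D_jB=\Pi(D_jB)\Pi$. This converges in norm to the finite-rank operator $D_jB$. By (A.1), each matrix element of $\rho_M$ then has a time derivative bounded uniformly in $M$.

The Arzelà–Ascoli theorem and compactness at bounded energy give a subsequence converging in trace norm, locally uniformly in time. The limit consists of density matrices with the same energy bounds. Using (A.3) and dominated convergence in the integrated form of (A.4), we obtain (14). This proves Theorem 1.

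## Appendix B. The entropy balance

Let $\rho$ be any solution. For $\varepsilon>0$ define

$$g(\lambda)=(\lambda+\varepsilon)\ln(1+\lambda/\varepsilon)-\lambda,\qquad\ell(\lambda)=g'(\lambda)=\ln(1+\lambda/\varepsilon).$$

The finite matrix $r_M=\Pi_M\rho\Pi_M$ is continuously differentiable in time. Since $\ell(0)=0$, we may use $B=\ell(r_M)$ in (14) at each fixed time. The Hamiltonian term vanishes because $B$ commutes with $r_M$, and so

$$\frac d{dt}\operatorname{Tr}g(r_M)=-\sum_j\operatorname{Tr}\big[D_j\ell(r_M)\,(\gamma J_j-f_j\rho)\big]. \tag{B.1}$$

The function $\ell$ has Lipschitz constant $1/\varepsilon$. In the eigenbasis of $r_M$, this gives

$$\|D_j\ell(r_M)\|_2\le\varepsilon^{-1}\|D_jr_M\|_2\le C\varepsilon^{-1}\mathcal E(\rho)^{1/2},$$

with $C$ independent of $M$. As $\ell(r_M)\to\ell(\rho)$ in norm, $D_j\ell(r_M)$ converges weakly to $D_j\ell(\rho)$ in the Hilbert–Schmidt space. Also $\operatorname{Tr}g(r_M)\to\operatorname{Tr}g(\rho)$, because $r_M\to\rho$ in trace norm and $g$ is Lipschitz on $[0,1]$.

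We can thus pass to the limit in the integrated form of (B.1). The force term disappears, since $D_j\ell(\rho)$ has zero diagonal in the eigenbasis of $\rho$. We obtain

$$\operatorname{Tr}g(\rho(t))-\operatorname{Tr}g(\rho(0))=-\gamma\int_0^t\sum_j(\theta I_j^\varepsilon+F_j^\varepsilon)\,ds, \tag{B.2}$$

where, with $\ell_\mu=\ell(\lambda_\mu)$,

$$I_j^\varepsilon=\frac1{\hbar^2}\sum_{\mu\nu}|(x_j)_{\mu\nu}|^2(\ell_\nu-\ell_\mu)(\lambda_\nu-\lambda_\mu),$$

$$F_j^\varepsilon=\frac1{i\hbar}\sum_{\mu\nu}(x_j)_{\mu\nu}(p_j)_{\nu\mu}(\ell_\nu-\ell_\mu)\Lambda_{\mu\nu}.$$

We now let $\varepsilon\to0$. First,

$$\operatorname{Tr}g(\rho)+1+\ln\varepsilon=\sum_\mu\big[\lambda_\mu\ln(\lambda_\mu+\varepsilon)+\varepsilon\ln(1+\lambda_\mu/\varepsilon)\big]\to-\mathcal S/k_B,$$

by monotone convergence for the first term and dominated convergence for the second.

Next, $I_j^\varepsilon$ increases to $\mathcal I_j$. The inequality $|\ell_\nu-\ell_\mu|\Lambda_{\mu\nu}\le|\lambda_\nu-\lambda_\mu|$ dominates the series $F_j^\varepsilon$ term by term, and gives $|F_j^\varepsilon|\le2\|x_j\|_\rho\|p_j\|_\rho/\hbar$. Equation (B.2) therefore implies $\int_0^t\mathcal I_j\,ds<\infty$.

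At every time when $\mathcal I_j$ is finite, $(x_j)_{\mu\nu}=0$ if exactly one of $\lambda_\mu,\lambda_\nu$ vanishes. For all other pairs, $(\ell_\nu-\ell_\mu)\Lambda_{\mu\nu}\to\lambda_\nu-\lambda_\mu$. Thus $F_j^\varepsilon\to(p_j,D_j\rho)=-1$ for almost every time, and (B.2) becomes (22).

## Appendix C. States that evolve without dissipation

Let $\rho$ have finite energy and satisfy (26). We do not assume that it has full rank.

For $X=x_j$ or $p_j$ and real $\omega$, define

$$X^\omega=\lim_{\tau\to\infty}\frac1\tau\int_0^\tau e^{-i\omega s/\hbar}\,U_s^\dagger XU_s\,ds.$$

The averages are uniformly bounded from $\mathcal Q$ to $L^2$. On $\varphi_l$ they converge to the component of $X\varphi_l$ with energy $E_l+\omega$. By density, they converge strongly on $\mathcal Q$. We have

$$\langle X^{-\omega}\varphi,\psi\rangle=\langle\varphi,X^\omega\psi\rangle,\qquad X\varphi_l=\sum_\omega X^\omega\varphi_l,\qquad p_j^\omega=\frac{i\omega}\hbar x_j^\omega,$$

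where the last identity is (6).

We write (26) in the basis $U_s\psi_\mu$ and take this average. The result is

$$\big[\theta(\lambda_\nu-\lambda_\mu)-\omega\Lambda_{\mu\nu}\big](x_j^\omega)_{\mu\nu}=0. \tag{C.1}$$

If exactly one eigenvalue is zero, the bracket does not vanish. If both are positive, it equals $\Lambda_{\mu\nu}[\theta\ln(\lambda_\nu/\lambda_\mu)-\omega]$. Hence $(X^\omega)_{\mu\nu}\neq0$ only if $\lambda_\mu=e^{-\omega/\theta}\lambda_\nu$.

Let $u$ be a bounded function vanishing near zero. Expanding in the eigenbasis of $\rho$, where only finitely many terms contribute, we find for $\varphi,\psi\in\mathcal Q$

$$\langle u(\rho)^\dagger\varphi,X^\omega\psi\rangle=\langle X^{-\omega}\varphi,u(e^{-\omega/\theta}\rho)\psi\rangle.$$

We choose $u(\lambda)=\lambda^{it}\mathbf 1_{\lambda>\varepsilon}$ and let $\varepsilon\to0$. With the convention $0^{it}=0$, strong convergence gives

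$$\langle\rho^{-it}\varphi,X^\omega\psi\rangle=e^{-i\omega t/\theta}\langle X^{-\omega}\varphi,\rho^{it}\psi\rangle. \tag{C.2}$$

Define the bounded operator $Y=e^{iHt/\theta}\rho^{it}$. Since $X^{-\omega}\varphi_k$ has energy $E_k-\omega$, equation (C.2) becomes

$$\langle Y^\dagger\varphi_k,X^\omega\varphi_l\rangle=\langle X^{-\omega}\varphi_k,Y\varphi_l\rangle.$$

Summing over $\omega$ and using density in $\mathcal Q$, we obtain

$$\langle Y^\dagger\varphi,X\psi\rangle=\langle X\varphi,Y\psi\rangle,\qquad\varphi,\psi\in\mathcal Q. \tag{C.3}$$

The space $\mathcal Q$ contains $C_c^\infty(\Omega)$, which is a core for each $x_j$. Thus $Y$ commutes with all the position operators, and is multiplication by a bounded function $y(x)$.

For $X=p_j$, equation (C.3) gives $\int y\,\partial_{x_j}(\bar\varphi\psi)\,dx=0$ for all $\varphi,\psi\in C_c^\infty(\Omega)$. Since $\Omega$ is connected, $y$ is constant. Therefore $\rho^{it}=c(t)e^{-iHt/\theta}$ for every real $t$.

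At $t=0$, this says that $\rho$ has full rank. For general $t$, it says that each $\varphi_k$ is an eigenvector of $\rho$, with eigenvalue proportional to $e^{-E_k/\theta}$. Hence $\rho=\sigma$.

## Appendix D. Error estimate in the classical limit

Throughout, $0<t\le\tau$ and constants are independent of $\hbar$. The first law gives $\mathcal E(t)\le\mathcal E_0+n\gamma\theta t$, so $\|x_j\|_\rho$ and $\|p_j\|_\rho$ are uniformly bounded.

**Regularity of the state.** The potential term can be written as $[V,\rho]/i\hbar=\sum_jD_jG_j$, where

$$G_j=(\mathsf Ax)_j\circ\rho+\int iq_j\int_0^1e^{iuq\cdot x}\rho\,e^{i(1-u)q\cdot x}\,du\,\mathfrak m(dq).$$

By (A.1), the operators $\Gamma_j=G_j+\gamma K_\rho p_j$ are uniformly bounded in trace norm.

The operators $W(\pm\xi)$ are bounded on $\mathcal Q$, so Section 4.1 allows us to use them in (14). Since $D_jW=iy_jW$, we obtain

$$\partial_t\Phi=k\cdot\nabla_y\Phi-\gamma\theta|y|^2\Phi-iy\cdot\operatorname{Tr}W\Gamma. \tag{D.1}$$

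By Appendix A, $\Phi$ is continuously differentiable in $(t,\xi)$, and we may integrate along characteristics.

Let $g_u$ be Kolmogorov's Gaussian density on phase space, with Fourier transform $\exp(-\gamma\theta\int_0^u|y+vk|^2dv)$. It has widths proportional to $u^{3/2}$ in position and $u^{1/2}$ in momentum. Put $g_{u,j}=(\partial_{p_j}+u\partial_{x_j})g_u$.

Denote by $\mathcal T_z$ the unitary translation of an operator by the phase-space vector $z$, and set $g*X=\int g(z)\mathcal T_zX\,dz$. Then $\|g*X\|_1\le\|g\|_{L^1}\|X\|_1$. If $\mathcal U_u$ is the free Schrödinger evolution of operators, the integrated form of (D.1) is the Fourier transform of

$$\rho(t)=g_t*\mathcal U_t\rho(0)+\sum_j\int_0^tg_{u,j}*\mathcal U_u\Gamma_j(t-u)\,du.$$

Scaling gives, for $u\le\tau$,

$$\|g_u(\cdot-z)-g_u\|_{L^1}+u^{1/2}\|g_{u,j}(\cdot-z)-g_{u,j}\|_{L^1}\le C\min(1,|z|u^{-3/2}).$$

Since $\int_0^\infty u^{-1/2}\min(1,|z|u^{-3/2})\,du=3|z|^{1/3}$, we conclude that

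$$\|\mathcal T_z\rho(t)-\rho(t)\|_1\le C|z|^{1/3}t^{-1/2}. \tag{D.2}$$

**The nonlinear remainder.** Define $r_j=\operatorname{Tr}W(p_j\circ\rho-K_\rho p_j)$. We have

$$0\le\frac{\lambda_\mu+\lambda_\nu}2-\Lambda_{\mu\nu}\le\frac12\big(\sqrt{\lambda_\mu}-\sqrt{\lambda_\nu}\big)^2.$$

The Cauchy–Schwarz inequality and (A.2) with $s=1/2$ give

$$|r_j|\le\|p_j\|_\rho\,\|[W,\rho^{1/2}]\|_2\le\|p_j\|_\rho\,\|W\rho W^\dagger-\rho\|_1^{1/2}\le C(\hbar|\xi|)^{1/6}t^{-1/4}. \tag{D.3}$$

The last step uses (D.2), because conjugation by $W(\xi)$ is a translation of length $\hbar|\xi|$.

**Comparison with the classical equation.** Evaluating the traces in (D.1) with the Weyl relations, we find

$$\partial_t\Phi=\big[(k-\gamma y)\cdot\nabla_y-\mathsf Ay\cdot\nabla_k-\gamma\theta|y|^2\big]\Phi+\int(q\cdot y)\,\Phi(t,k+q,y)\,\mathfrak m(dq)+e, \tag{D.4}$$

where

$$e=i\gamma\,y\cdot r+\int\Big[\frac2\hbar\sin\frac{\hbar q\cdot y}2-q\cdot y\Big]\Phi(t,k+q,y)\,\mathfrak m(dq).$$

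By (D.3) and the inequality $|\sin v-v|\le2|v|^{7/6}$,

$$|e|\le C\hbar^{1/6}t^{-1/4}|y|\,|\xi|^{1/6}.$$

The classical force is Lipschitz and the Husimi distribution has finite second moments. By Itô's formula, $\Phi_{\rm cl}$ solves (D.4) with $e=0$. The difference $\delta=\Phi-\Phi_{\rm cl}$ satisfies initially $|\delta(0,\xi)|\le\hbar^{1/6}|\xi|^{1/3}$.

Let $\xi_u=(k_u,y_u)$ solve $\dot y=k-\gamma y$, $\dot k=-\mathsf Ay$ with $\xi_0=\xi$, and put $N_u=\exp(-\gamma\theta\int_0^u|y_v|^2dv)$. The rescaled function $\eta(s)=y_{us}$ solves $\eta''+\gamma u\eta'+u^2\mathsf A\eta=0$. On its solutions, $\int_0^1|\eta|^2ds$ is a positive definite quadratic form in $(\eta(1),\eta'(1))$, uniformly for $u$ in the compact interval $[0,\tau]$. Hence

$$\int_0^u|y_v|^2dv\ge c\,(u|y_u|^2+u^3|k_u|^2).$$

For $a,b\ge0$, it follows that $|y_u|^a|\xi_u|^bN_u\le Cu^{-a/2-3b/2}$.

We integrate the equation for $\delta$ along these characteristics. With $\Delta(t)=\sup_\xi|\delta(t,\xi)|\le2$, we obtain

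$$\Delta(t)\le C\hbar^{1/6}t^{-1/2}+C\hbar^{1/6}\int_0^tu^{-3/4}(t-u)^{-1/4}du+C\int_0^tu^{-1/2}\Delta(t-u)\,du.$$

The first integral is a constant. Substituting this inequality once into its last term gives

$$\Delta(t)\le C\hbar^{1/6}t^{-1/2}+C\int_0^t\Delta(s)\,ds,$$

and Grönwall's lemma proves (28).
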